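# A short proof that bounded geometry characterizes maps with two asymptotic values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jiang and Keen proved that a post-singularly finite topological map with two asymptotic values is equivalent to a meromorphic function if and only if it has bounded geometry, and that this function is unique up to affine conjugacy. We give a short proof. Two post-singular points always have the same image. Placing them at $0$ and $1$ makes every pulled-back Beltrami differential $1$-periodic. Uniform contraction of the pullback map then follows from the triangle inequality for $q(z)+q(z+1)$, where $q$ is a rational function. No push-forward operator and no compactness of the meromorphic maps are needed.

## 1. Introduction

### The theorem

All homeomorphisms and coverings preserve orientation. Let $a\ne b$ be points of the sphere $\hat{\mathbb C}$, and let
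$$f:\mathbb C\to\hat{\mathbb C}\setminus\{a,b\}$$
be a topological universal covering. These maps form the class $\mathcal{AV}2$ of [CJK1]. The *post-singular set* $P$ consists of $\infty$, $a$, $b$ and the forward images of $a$ and $b$. An orbit stops if it reaches $\infty$. We assume throughout that $P$ is finite.

A *realization* of $f$ is a meromorphic function $g$ on $\mathbb C$ that is combinatorially equivalent to $f$. This means that $\phi\circ f=g\circ\psi$ for homeomorphisms $\phi,\psi$ of $\hat{\mathbb C}$ that fix $\infty$ and are isotopic rel $P$. (In [CJK1] they also fix $0$, which can be arranged by conjugating $g$ affinely.)

The Teichmüller space $T$ is the set of homeomorphisms of $\hat{\mathbb C}$, modulo isotopy rel $P$ and postcomposition with Möbius maps. The pullback map $\sigma:T\to T$ is given by $\sigma[\phi]=[\psi]$, where $\psi$ is chosen to make $\phi\circ f\circ\psi^{-1}$ holomorphic. Section 2 shows that it is well defined.

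There are two definitions of *bounded geometry* in [CJK1]. Each asks for an orbit $\tau_n=\sigma^n\tau_0=[\phi_n]$ and an $\varepsilon>0$ such that the following holds for all $n$.

* **(H)** Every non-peripheral simple closed curve in $\hat{\mathbb C}\setminus\phi_n(P)$ has hyperbolic length at least $\varepsilon$. Non-peripheral means that each side contains at least two punctures.
* **(S)** The points of $\phi_n(P)$ have mutual spherical distances at least $\varepsilon$. Here all the $\phi_n$ are normalized to send the same three points of $P$ to $0,1,\infty$.

**Theorem** (Chen–Jiang–Keen). *The map $f$ has a realization if and only if it has bounded geometry, in either sense. The realization is a post-singularly finite transcendental meromorphic function with constant Schwarzian derivative, and it is unique up to affine conjugacy.*

### Previous work

For rational maps, the passage from bounded geometry to a fixed point of $\sigma$ is part of Thurston's theorem. The proof in [DH] uses finiteness of the degree.

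The theorem above is proved in [CJK1], and the same argument is outlined in [CJK2]. As far as I know, it is the simplest existing proof of the full statement. It has four main steps.

1. Identify the coderivative of $\sigma$ with the push-forward $g_*$ of quadratic differentials, an infinite sum over inverse branches.
2. Show that $g_*$ strictly decreases norms.
3. Show that the meromorphic maps $g_n$ along the orbit form a relatively compact family. This uses their parametrization by Nevanlinna's theorem, an invariant winding number, and a case analysis.
4. Pass to the limit in $\|(g_n)_*q_n\|$, with both the maps and the differentials varying.

Other work addresses the harder problem of a topological criterion for realizability. Hubbard, Schleicher and Shishikura [HSS] treat the case $b=\infty$, and van Strien [vS] treats general entire maps. Both use the push-forward, and neither allows poles. Prochorov [Pr] treats a class of maps with $|P|=4$ by one-dimensional methods. Schleicher and Shemyakov have announced a criterion for a large class of meromorphic maps [Sch].

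### What is new

We replace all four steps by the estimate
$$\|D\sigma(\tau)\|\le\sup_q\frac{\int_{\mathbb C}|q(z)+q(z+1)|}{2\int_{\mathbb C}|q(z)|}<1 .$$
Here $q$ ranges over the nonzero integrable rational functions with poles in the suitably normalized marked set of $\sigma\tau$. The bound depends only on the positions of those marked points, which is exactly what bounded geometry controls. It does not involve the meromorphic map, so we never have to estimate these maps or take limits of them.

Because the bound is independent of $f$, it also gives a stronger result: it suffices to check bounded geometry at finitely many iterates (Section 6).

Several ingredients are borrowed. Integrating a derivative bound along a path, and getting strictness from the equality case of the triangle inequality, come from Thurston's proof [DH]. A pair of marked points with the same image is used in [CJK1, §10] to define the winding number. The sum $q(z)+q(z+1)$ is a two-term piece of a Poincaré series; compare [McM].

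## 2. A normalization that makes every pullback periodic

The map $f$ sends the $|P|-1$ points of $P\setminus\{\infty\}$ into the $|P|-2$ points of $P\setminus\{a,b\}$. Hence there are distinct $u,v\in P\setminus\{\infty\}$ with
$$f(u)=f(v).$$
This holds whether the orbits of $a$ and $b$ are preperiodic or end at $\infty$.

Call a homeomorphism of $\hat{\mathbb C}$ a *marking* if it sends $u,v,\infty$ to $0,1,\infty$ respectively. Then $T$ is the set of markings modulo isotopy rel $P$.

**Lemma 1.** *For each marking $\phi$ there is a unique marking $\psi$ such that $g=\phi\circ f\circ\psi^{-1}$ is meromorphic. The function $g$ is transcendental, has constant Schwarzian derivative, and satisfies*
$$g(z+1)=g(z).$$
*Both $g_\tau:=g$ and $\sigma\tau:=[\psi]$ depend only on $\tau=[\phi]$. The realizations of $f$ are exactly the affine conjugates of the functions $g_\tau$ with $\sigma\tau=\tau$, and they are post-singularly finite.*

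*Proof.* Choose a Möbius map $M$ sending $0,\infty$ to $\phi(a),\phi(b)$. Both $M^{-1}\circ\phi\circ f$ and $\exp$ are universal coverings of $\mathbb C\setminus\{0\}$. So $\phi\circ f=M\circ\exp\circ H$ for a homeomorphism $H$ of $\mathbb C$.

Since $f(u)=f(v)$, we have $H(v)-H(u)=2\pi ik$ for an integer $k\neq0$. Thus $\psi=(H-H(u))/(2\pi ik)$ is a marking, and
$$g(z)=M\big(e^{H(u)}e^{2\pi ikz}\big).$$
This function is transcendental, has period $1$, and has Schwarzian derivative $2\pi^2k^2$. Any other choice of $\psi$ differs from this one by a conformal automorphism of $\mathbb C$ fixing $0$ and $1$, so $\psi$ is unique.

An isotopy $\phi_t$ rel $P$ starting at $\phi$ lifts through the covering $g$ to an isotopy $\psi_t$ starting at $\psi$, with $\phi_t\circ f=g\circ\psi_t$. The lift is rel $P$ because $f(P\setminus\{\infty\})\subset P$. Hence $g$ and $[\psi]$ depend only on $[\phi]$.

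If $\sigma\tau=\tau$, then $g_\tau$ and its affine conjugates are realizations by definition. The post-singular set of $g_\tau$ is $\phi(P)$, because its singular values are $\phi(a),\phi(b)$ and $\phi=\psi$ on $P$.

Conversely, let $g$ be a realization, with homeomorphisms $\phi,\psi$. Let $A$ be the affine map sending $\phi(u),\phi(v)$ to $0,1$. Then $A\circ\phi$ and $A\circ\psi$ are markings in the same class $\tau$. Therefore $\sigma\tau=\tau$ and $g_\tau=A\circ g\circ A^{-1}$. ∎

If $|P|=3$, then $T$ is a point, (H) and (S) hold trivially, and Lemma 1 proves the theorem. From now on $|P|\ge4$.

## 3. Notation and textbook facts

Let $\mathcal M$ be the space of injections $x:P\to\hat{\mathbb C}$ sending $u,v,\infty$ to $0,1,\infty$. For $\tau\in T$ represented by a marking $\phi$, put $x_\tau=\phi|_P\in\mathcal M$. Integrals are over $\mathbb C$ with respect to area, and $\|q\|_1=\int|q|$.

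For $x\in\mathcal M$, let $Q(x)$ be the space of integrable holomorphic functions on $\mathbb C\setminus x(P)$. These are the rational functions that are $O(|z|^{-3})$ at infinity and whose poles are simple and lie in $x(P)$. A basis is given by the functions $R_{x(p)}$, for $p\in P\setminus\{u,v,\infty\}$, where
$$R_\zeta(z)=\frac1{z-\zeta}-\frac{\zeta}{z-1}+\frac{\zeta-1}{z}=\frac{\zeta(\zeta-1)}{z(z-1)(z-\zeta)}.\tag{1}$$

For $\mu$ in the open unit ball of $L^\infty(\mathbb C)$, let $w^\mu$ be the quasiconformal homeomorphism with Beltrami coefficient $\mu$ that fixes $0,1,\infty$.

We use three classical facts; see [Hu, Chapters 4–6] or [GL]. None of them involves $f$.

**(F1)** The space $T$ is a connected complex manifold. For each marking $\phi$, the map $\mu\mapsto[w^\mu\circ\phi]$ is a holomorphic submersion onto $T$. Through its derivative at $0$, every tangent vector at $[\phi]$ is *represented* by some $\mu\in L^\infty(\mathbb C)$.

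**(F2)** The Teichmüller distance is $d([\phi],\tau')=\frac12\inf\log K(h)$, where $h$ ranges over quasiconformal maps fixing $0,1,\infty$ with $[h\circ\phi]=\tau'$, and $K(h)$ is the maximal dilatation. It is a complete metric. It is the path metric of the following norm on tangent vectors $\xi$ at $\tau$:
$$\|\xi\|=\inf\{\|\mu\|_\infty:\mu\text{ represents }\xi\}=\sup\Big\{\Big|\int\nu q\,\Big|:q\in Q(x_\tau),\ \|q\|_1=1\Big\}.$$
In the last expression, $\nu$ is any representative of $\xi$.

**(F3)** For each $K$, the $K$-quasiconformal homeomorphisms of $\hat{\mathbb C}$ fixing $0,1,\infty$ form a compact set in the uniform topology.

## 4. The estimate

For $x\in\mathcal M$ define
$$\kappa(x)=\sup_{0\ne q\in Q(x)}\frac{\|q+q(\cdot+1)\|_1}{2\|q\|_1}\le 1.\tag{2}$$

**Lemma 2.** *The map $\sigma$ is holomorphic, and $\|D\sigma(\tau)\|\le\kappa(x_{\sigma\tau})$ for every $\tau\in T$. In particular, $\sigma$ does not increase lengths or distances.*

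*Proof.* Let $\tau=[\phi]$ and take $\psi,g$ from Lemma 1. For $\mu\in L^\infty(\mathbb C)$ put
$$\nu=(\mu\circ g)\,\overline{g'}/g'.$$
Then $\nu$ depends linearly on $\mu$, and $\|\nu\|_\infty=\|\mu\|_\infty$.

When $\|\mu\|_\infty<1$, the maps $w^\mu\circ g$ and $w^\nu$ have the same Beltrami coefficient. So $w^\mu\circ g\circ(w^\nu)^{-1}$ is meromorphic, which means that
$$\sigma[w^\mu\circ\phi]=[w^\nu\circ\psi].$$
By (F1), $\sigma$ is holomorphic, and if $\mu\in L^\infty(\mathbb C)$ represents $\xi$, then $\nu$ represents $D\sigma(\tau)\xi$.

Since $g$ has period $1$, so does $\nu$. Hence, for $q\in Q(x_{\sigma\tau})$ with $\|q\|_1=1$,
$$\Big|\int\nu q\,\Big|=\Big|\int\nu(z)\,\frac{q(z)+q(z+1)}2\Big|\le\kappa(x_{\sigma\tau})\,\|\mu\|_\infty .$$
Take the supremum over $q$ and the infimum over the representatives $\mu$ of $\xi$, and apply (F2). ∎

**Lemma 3.** *For every compact set $C\subset\mathcal M$ we have $\sup_C\kappa<1$.*

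*Proof.* Suppose that the quotient in (2) equals $1$ for some $q\neq0$. Then $|q(z)+q(z+1)|=|q(z)|+|q(z+1)|$ away from the poles. So the rational function $q(z+1)/q(z)$ is real wherever it is finite, and is therefore constant. It tends to $1$ at infinity, so $q(z+1)=q(z)$. But a nonzero periodic function is not integrable. Thus the quotient is always less than $1$.

Next, the map $\zeta\mapsto R_\zeta$ is continuous into $L^1(\mathbb C)$. On a large disk, this follows from the first expression in (1) and the continuity of translation in $L^1_{\rm loc}$. Outside the disk, it follows from the second expression and dominated convergence.

Write $q=\sum_p c_pR_{x(p)}$, scaled so that $\sum_p|c_p|^2=1$. The quotient in (2) is then a continuous function of $(x,c)$ on the product of $C$ with a sphere. It attains its maximum, which is less than $1$. ∎

Integrating along paths gives the form in which we use these lemmas.

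**Lemma 4.** *Let $C\subset\mathcal M$ be compact and let $L>0$. There is $\lambda<1$, depending only on $C$ and $L$, such that*
$$d(\sigma\tau,\sigma\tau')\le\lambda\,d(\tau,\tau')\qquad\text{whenever } x_{\sigma\tau}\in C\text{ and } d(\tau,\tau')<L .$$

*Proof.* Let $C'$ be the set of all $h\circ x$, where $x\in C$ and $h$ is $e^{2L}$-quasiconformal and fixes $0,1,\infty$. By (F3), $C'$ is a compact subset of $\mathcal M$. Put $\lambda=\sup_{C'}\kappa$, which is less than $1$ by Lemma 3.

Let $\gamma$ be a path from $\tau$ to $\tau'$ of length $\ell<L$. The path $\sigma\circ\gamma$ starts at $\sigma\tau$ and has length less than $L$. By the definition of $d$, each of its points $\rho$ satisfies $x_\rho\in C'$. Lemma 2 now shows that $\sigma\circ\gamma$ has length at most $\lambda\ell$. Take the infimum over $\gamma$. ∎

## 5. Proof of the theorem

**Necessity.** If $f$ has a realization, then $\sigma$ has a fixed point by Lemma 1. Its constant orbit satisfies (S). It also satisfies (H), because a finitely punctured hyperbolic sphere has a shortest closed geodesic.

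**Restating the hypothesis.** Suppose that an orbit $(\tau_n)$ satisfies (S) or (H). We check that
$$\text{all the }x_{\tau_n}\text{ lie in one compact set }C\subset\mathcal M.\tag{3}$$

For (S), the maps $P\to\hat{\mathbb C}$ whose values are $\varepsilon$-separated form a compact set. Renormalizing at $u,v,\infty$ by a Möbius map sends this set continuously into $\mathcal M$. Take $C$ to be its image.

For (H), suppose that (3) fails. Then a subsequence of $x_{\tau_n}$ converges to a map $P\to\hat{\mathbb C}$ that takes some value $z_0$ at least twice. The limit also takes the values $0,1,\infty$, at least two of which differ from $z_0$. Along this subsequence, $\hat{\mathbb C}\setminus x_{\tau_n}(P)$ therefore contains round annuli about $z_0$ with moduli $m_n\to\infty$ and with at least two punctures on each side. By the Schwarz lemma, their core curves have hyperbolic length at most $\pi/m_n\to0$. This contradicts (H).

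**Existence and uniqueness.** Assume (3). Given any $\tau'\in T$, choose $L>d(\tau_0,\tau')$. Lemma 4 and induction give $\lambda<1$ with
$$d(\tau_n,\sigma^n\tau')\le\lambda^n\,d(\tau_0,\tau')\qquad(n\ge0).\tag{4}$$

Taking $\tau'=\tau_1$ shows that $(\tau_n)$ is a Cauchy sequence. Its limit $\tau_*$ is fixed by $\sigma$. For arbitrary $\tau'$, (4) shows that $\sigma^n\tau'\to\tau_*$, so $\tau_*$ is the only fixed point.

By Lemma 1, the realizations of $f$ are exactly the affine conjugates of $g_{\tau_*}$. They are transcendental, post-singularly finite, and have constant Schwarzian derivative. ∎

## 6. Finitely many iterates suffice

The following strengthening is not needed for the theorem.

**Corollary.** *For $\varepsilon,L>0$ there is an integer $N$, depending only on $\varepsilon$, $L$ and $|P|$, with the following property. If an orbit satisfies $d(\tau_0,\tau_1)<L$, and the inequality in* (S) *holds for at least $N$ values of $n\ge1$, then $f$ has a realization.*

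*Proof.* Let $C$ be the compact set constructed for (S) in Section 5. Up to relabelling $P$, it depends only on $\varepsilon$ and $|P|$. Take $\lambda$ from Lemma 4, and choose $N$ with $\lambda^{N-1}\le1-\lambda$.

The sequence $d_n=d(\tau_n,\tau_{n+1})$ is non-increasing. By Lemma 4, $d_n\le\lambda d_{n-1}$ whenever $n\geq 1$ and $x_{\tau_n}\in C$. Let $j$ be the $N$-th such index. Then $d_{j-1}\le\lambda^{N-1}d_0<(1-\lambda)L$. If $d(\tau_{j-1},\tau')<L$, Lemma 4 gives
$$d(\tau_{j-1},\sigma\tau')\le d_{j-1}+d(\tau_j,\sigma\tau')<(1-\lambda)L+\lambda L=L .$$
So $\sigma$ maps the open ball of radius $L$ about $\tau_{j-1}$ into itself, and the orbit is bounded in $T$. By (F2) and (F3) it satisfies (3), and Section 5 applies. ∎

In particular, if $f$ has no realization, then along every orbit $x_{\tau_n}$ eventually leaves every compact subset of $\mathcal M$. Prochorov [Pr] proved this last statement for his class of maps with $|P|=4$.

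## References

[CJK1] T. Chen, Y. Jiang and L. Keen, *Bounded geometry and families of meromorphic functions with two asymptotic values*, arXiv:1112.2557.

[CJK2] T. Chen, Y. Jiang and L. Keen, *Bounded geometry and characterization of some transcendental entire and meromorphic maps*, arXiv:1602.08637.

[DH] A. Douady and J. H. Hubbard, *A proof of Thurston's topological characterization of rational functions*, Acta Math. 171 (1993), 263–297.

[GL] F. P. Gardiner and N. Lakic, *Quasiconformal Teichmüller Theory*, Math. Surveys Monogr. 76, Amer. Math. Soc., 2000.

[Hu] J. H. Hubbard, *Teichmüller Theory and Applications to Geometry, Topology, and Dynamics*, Vol. 1, Matrix Editions, 2006.

[HSS] J. Hubbard, D. Schleicher and M. Shishikura, *Exponential Thurston maps and limits of quadratic differentials*, J. Amer. Math. Soc. 22 (2009), 77–117.

[McM] C. McMullen, *Amenability, Poincaré series and quasiconformal maps*, Invent. Math. 97 (1989), 95–127.

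[Pr] N. Prochorov, *Finite and infinite degree Thurston maps with a small postsingular set*, arXiv:2410.01146.

[Sch] D. Schleicher, *A topological characterization of postsingularly finite meromorphic functions* (joint work with S. Shemyakov), lecture slides, Toulouse, 13 June 2025.

[vS] S. van Strien, *The Thurston algorithm for general entire maps on the complex plane: Existence and uniqueness*, arXiv:2611.27925.
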